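# A short proof of the Szegő approximation for the half-wave equation on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pocovnicu proved that solutions of the cubic half-wave equation on $\mathbb R$ with small positive-frequency data follow the cubic Szegő flow for a logarithmically long nonlinear time. Her proof uses the renormalization group method. We prove the full theorem by subtracting the two equations and applying one elementary bilinear inequality, which follows from Cauchy–Schwarz and Plancherel's theorem in time. The proof needs no resonance analysis, corrector, frequency decomposition or conservation law. We also show that the order $\varepsilon^2$ of the error is optimal.

## 1. The theorem and its background

Fix $s>\frac12$. Write $D=-i\partial_x$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and
$$
\hat f(\xi)=\frac1{\sqrt{2\pi}}\int_{\mathbb R} e^{-ix\xi}f(x)\,dx,
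\qquad
\|f\|=\|f\|_{H^s(\mathbb R)}=\|\langle\xi\rangle^s\hat f\|_{L^2}.
$$
Let $\Pi_\pm$ be the projections onto the frequencies $\pm\xi>0$, let $H^s_+=\Pi_+H^s$, and put $N(u)=|u|^2u$. Constants implicit in $\lesssim$ depend only on $s$.

We compare the half-wave equation
$$
i\partial_tv-|D|v=N(v) \tag{1}
$$
with the Szegő equation
$$
i\partial_tW=\Pi_+N(W). \tag{2}
$$
The following is the main theorem of [9]. It is Theorem 1.3 in the arXiv version of November 2011, whose numbering we follow.

**Theorem A (Pocovnicu).** *Fix $s>\frac12$ and $K>0$. Let $0\le\alpha\le\frac12$, let $\varepsilon,\delta>0$ be sufficiently small, and put $L=\log(1/\varepsilon^\delta)$. Let $v$ and $W$ solve (1) and (2) with $v(0)=W(0)=\varepsilon W_0$, where $W_0\in H^s_+$. Assume that*
$$
\|W(t)\|\le K\varepsilon L^\alpha\qquad\text{for all }t\in\mathbb R .
$$
*Then*
$$
\|v(t)-e^{-it|D|}W(t)\|\le C_*\,\varepsilon^{2-C_0\delta}
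\qquad\text{for }0\le t\le\varepsilon^{-2}L^{1-2\alpha},
$$
*where $C_0$ is an absolute constant and $C_*$ depends only on $\|W_0\|_{H^{1/2}}$.*

Dependence on the fixed parameters $s$ and $K$ is suppressed in this statement, so "absolute" means independent of $\varepsilon,\delta,\alpha$ and $W_0$. In [9], as here, $C_0$ comes from a Gronwall exponent containing $K^2$ and the algebra constant of $H^s$.

### Previous work

Gérard and Grellier [3] first proved such an approximation on the torus, using a Birkhoff normal form and the Lax pair of (2). For $s>1$ and any $\beta>0$, they obtained an error $O(\varepsilon^{3-\beta})$ up to time $c_\beta\varepsilon^{-2}\log(1/\varepsilon)$.

On the line, the normal form meets a small divisor at frequency zero. Pocovnicu [9] overcame this with the renormalization group method, using a corrector that grows like $\sqrt t$. Her paper also contains a separate second-order result on the torus, which is not our subject. Theorem A is discussed in [4] and is an ingredient in Chen's recent construction of infinite cascades [2]. Both papers refer to [9] for the proof, and I know of no other proof.

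### What is new

The main contribution is the proof in Section 2. It gives the following more precise statement.

**Theorem B.** *There is a constant $A=A(s)$ with the following property. Let $W\in C([0,T];H^s_+)$ solve (2), with $\|W(t)\|\le M$ on $[0,T]$. Put*
$$
E(t)=AM^3\sqrt t\;e^{AM^2t}.
$$
*If $E(T)<M$, then the solution of (1) with $v(0)=W(0)$ exists on $[0,T]$, and*
$$
\|v(t)-e^{-it|D|}W(t)\|\le E(t)\qquad(0\le t\le T).
$$

Theorem A follows by substituting values for $M$ and $T$, with a constant $C_*$ that does not depend on $W_0$. Section 3 compares the two proofs. Section 4, which is not needed for either theorem, gives a matching lower bound.

## 2. The proof

We use the standard fact that $H^s$ is an algebra: $\|fg\|\lesssim\|f\|\|g\|$. In particular,
$$
\|N(u+r)-N(u)\|\lesssim M^2\|r\|\qquad\text{if }\|u\|,\|r\|\le M. \tag{3}
$$
By Picard iteration, (1) is therefore locally well posed in $H^s$, and a solution continues as long as its norm stays bounded.

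**Lemma.** *Let $I$ be a bounded interval, $f\in H^s$ and $h\in L^2(I;H^s)$. Then*
$$
\Big\|\int_Ie^{-2i\tau D}\big(f\,h(\tau)\big)\,d\tau\Big\|
\lesssim\|f\|\Big(\int_I\|h(\tau)\|^2\,d\tau\Big)^{1/2}.
$$

*Proof.* Call the integral on the left $J$, and put $H(\omega,\eta)=\int_Ie^{-i\tau\omega}\hat h(\tau,\eta)\,d\tau$. Then
$$
\hat J(\xi)=\frac1{\sqrt{2\pi}}\int\hat f(\xi-\eta)\,H(2\xi,\eta)\,d\eta .
$$
Since $\langle\xi\rangle\le2\langle\xi-\eta\rangle\langle\eta\rangle$, Cauchy–Schwarz gives
$$
\langle\xi\rangle^{2s}|\hat J(\xi)|^2\lesssim\|f\|^2\int\langle\eta\rangle^{2s}|H(2\xi,\eta)|^2\,d\eta .
$$
Now integrate in $\xi$ and use Plancherel's theorem in time:
$$
\int|H(2\xi,\eta)|^2\,d\xi=\pi\int_I|\hat h(\tau,\eta)|^2\,d\tau. \qquad\square
$$

### Proof of Theorem B

*Step 1: subtract the equations.* Since $W$ has only positive frequencies,
$$
V(t):=e^{-it|D|}W(t)=e^{-itD}W(t)
$$
is a translate of $W(t)$. Hence $N(V)=e^{-itD}N(W)$ and $(i\partial_t-|D|)V=\Pi_+N(V)$. The error $r=v-V$ therefore solves
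$$
(i\partial_t-|D|)r=\Pi_-N(V)+N(V+r)-N(V),\qquad r(0)=0 .
$$
Because $|D|\Pi_-=-D\Pi_-$, Duhamel's formula reads
$$
ie^{it|D|}r(t)=\Pi_-R(t)+\int_0^te^{i\tau|D|}\big(N(V+r)-N(V)\big)(\tau)\,d\tau, \tag{4}
$$
where
$$
R(t)=\int_0^te^{-2i\tau D}\big(W(\tau)\,|W(\tau)|^2\big)\,d\tau .
$$

*Step 2: apply the Lemma.* Put $h=|W|^2$. The algebra property and (2) give $\|h(\tau)\|\lesssim M^2$ and $\|\partial_tW(\sigma)\|\lesssim M^3$. Insert $W(\tau)=W(0)+\int_0^\tau\partial_tW(\sigma)\,d\sigma$ in the first factor and use Fubini's theorem:
$$
R(t)=\int_0^te^{-2i\tau D}\big(W(0)\,h(\tau)\big)\,d\tau
+\int_0^t\!\int_\sigma^te^{-2i\tau D}\big(\partial_tW(\sigma)\,h(\tau)\big)\,d\tau\,d\sigma .
$$
The Lemma applies to each integral in $\tau$, so
$$
\|R(t)\|\lesssim(M+tM^3)\,M^2\sqrt t . \tag{5}
$$

*Step 3: apply Gronwall's inequality.* As long as $t\le T$, $v$ exists and $\|r\|\le M$, (3)–(5) give
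$$
\|r(t)\|\le BM^3\sqrt t\,(1+M^2t)+BM^2\int_0^t\|r(\tau)\|\,d\tau
$$
for some $B=B(s)$. The first term is nondecreasing in $t$. With $A=B+1$, it follows that
$$
\|r(t)\|\le BM^3\sqrt t\,(1+M^2t)\,e^{BM^2t}\le E(t).
$$
Since $E(t)\le E(T)<M$, the continuous function $\|r\|$, which starts at $0$, cannot reach $M$. Thus $\|v\|\le2M$, the solution $v$ exists on $[0,T]$, and the estimate holds there. $\square$

### Proof of Theorem A

Set $C_0=1+AK^2$ and $C_*=AK^3$. Let $0<\delta\le1/(2C_0)$ and $0<\varepsilon\le C_0^{-2}$. Take
$$
M=K\varepsilon L^\alpha,\qquad T=\varepsilon^{-2}L^{1-2\alpha},
$$
so that $M^2T=K^2L$. We have $e^L=\varepsilon^{-\delta}$, and $L^p\le e^L$ for $0\le p\le2$. Therefore
$$
\frac{E(T)}M=AK^2\varepsilon L^{\alpha+1/2}e^{AK^2L}\le AK^2\varepsilon^{1-C_0\delta}\le\frac{AK^2}{C_0}<1 .
$$
Theorem B applies and bounds the error on $[0,T]$ by
$$
E(T)=AK^3\varepsilon^2L^{2\alpha+1/2}e^{AK^2L}\le C_*\,\varepsilon^{2-C_0\delta}. \qquad\square
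$$

## 3. Comparison with the earlier proof, and credit

The proof in [9, Section 2] has five stages.

1. It classifies the resonant frequency quadruples (Lemma 2.1) and splits the nonlinearity into resonant and oscillatory parts.
2. It computes the renormalization group equation and reduces it to (2) by a uniqueness argument.
3. It builds a corrector $F_{\rm osc}$, containing the multiplier $(e^{-2it\xi}-1)/(2\xi)$, and derives the equation for the corrected ansatz.
4. It estimates $F_{\rm osc}$ and its differential along the Szegő vector field (Lemma 2.2). Each is treated separately in $L^2$ and in $\dot H^s$. The $L^2$ bounds use $L^1$ estimates and conservation of the $H^{1/2}$ norm.
5. It estimates three error terms, applies Gronwall's inequality with a continuity argument, and removes the corrector.

Only the Gronwall and continuity argument is retained here. Stages 1 and 2 are unnecessary because $e^{-it|D|}$ acts on $H^s_+$ as a translation, which commutes with $N$. Stages 3 and 4 are replaced by the Lemma. It treats the phase $2\xi$ as the Fourier variable dual to time and never divides by it. Frequency zero therefore plays no special role, and one estimate covers all frequencies and all $s>\frac12$.

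The mechanism is that the residual $\Pi_-N(V)$ emits waves to the left, while $V$ moves to the right, and the two cross only once. In $L^2$, the Lemma is simply Cauchy–Schwarz along a characteristic:
$$
\Big|\int_If(x-2\tau)\,h(\tau,x-2\tau)\,d\tau\Big|^2
\le\tfrac12\|f\|_{L^2}^2\int_I|h(\tau,x-2\tau)|^2\,d\tau .
$$

This tool is classical, and I claim novelty only for its use in proving Theorem A. The Lemma is a dual, Sobolev-weighted form of the identity
$$
\|f(x-t)g(x+t)\|_{L^2(\mathbb R^2)}^2=\tfrac12\|f\|_{L^2}^2\|g\|_{L^2}^2 .
$$
This identity is a basic example of Kato smoothness [5]. It is also the null form estimate used for one-dimensional Dirac systems, as in [1]. The superposition in Step 2 is the usual way to pass from free to forced waves in such estimates; compare [6]. Square-root growth of correctors already appears in [9] and in the theory of secular growth for hyperbolic systems [7].

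**Remark.** The proof uses no time regularity of $h$. Hence Theorems A and B hold, with the same constants, if the right sides of (1) and (2) are both multiplied by a measurable function $a(t)$ with $|a|\le1$. In (4) the integrands acquire the factor $a(\tau)$, and in Step 2 one takes $h=a|W|^2$. The choice $a=-1$ gives the focusing equation, to which the argument of [9] was already known to extend [2, 4].

## 4. The error is of optimal order

Let $Q(x)=1/(x+i)$. Then $\hat Q(\xi)=-i\sqrt{2\pi}\,e^{-\xi}\mathbf 1_{\xi>0}$, so $Q\in H^s_+$, while $\overline Q$ has only negative frequencies. Partial fractions give
$$
N(Q)=\tfrac14Q-\tfrac i2Q'-\tfrac14\overline Q . \tag{6}
$$
It follows that
$$
W(t,x)=\varepsilon\,e^{-i\varepsilon^2t/4}\,Q(x-\varepsilon^2t/2)
$$
solves (2). This is a travelling wave from [8]. It satisfies the hypothesis of Theorem A with $\alpha=0$ and $K=\|Q\|$.

**Proposition.** *There is $\theta=\theta(s)\in(0,1]$ such that, for all sufficiently small $\varepsilon$, the solution of (1) with $v(0)=\varepsilon Q$ satisfies*
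$$
\varepsilon^3\sqrt t\;\lesssim\;\|v(t)-e^{-it|D|}W(t)\|\;\lesssim\;\varepsilon^3\sqrt t
\qquad(1\le t\le\theta\varepsilon^{-2}).
$$

At $t=\theta\varepsilon^{-2}$ the error is thus comparable to $\varepsilon^2$. The exponent $2$ in Theorem A cannot be increased, and in particular the torus rate of [3] fails on the line.

*Proof.* Take $M=\varepsilon\|Q\|$ and $T=\varepsilon^{-2}$. Then $E(T)/M\lesssim\varepsilon$, so Theorem B applies for small $\varepsilon$. It gives $\|r(t)\|\lesssim\varepsilon^3\sqrt t$ on $[0,T]$, which is the upper bound. By (3), the last term in (4) then has norm at most $C(\varepsilon^2t)\,\varepsilon^3\sqrt t$, with $C=C(s)$.

For $\xi<0$, (6) gives
$$
|\hat R(t,\xi)|=\frac{\sqrt{2\pi}}4\,\varepsilon^3e^{\xi}\,\Big|\int_0^te^{-i\tau\omega}\,d\tau\Big|,
\qquad\omega=\Big(2+\frac{\varepsilon^2}2\Big)\xi+\frac{\varepsilon^2}4 .
$$
Suppose $1\le t\le\varepsilon^{-2}$ and $-\frac1{4t}\le\xi<0$. Then $|t\omega|\le1$, so the last integral has real part at least $t/2$. Integrating $|\hat R|^2$ over these $\xi$ yields $\|\Pi_-R(t)\|\ge c\,\varepsilon^3\sqrt t$ for a numerical constant $c>0$. By (4),
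$$
\|r(t)\|\ge(c-C\varepsilon^2t)\,\varepsilon^3\sqrt t .
$$
The lower bound follows with $\theta=\min\{1,c/(2C)\}$. $\square$
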